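# Spectral form factors and anomalous transport times in the stadium billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time at which the spectral form factor of a chaotic system joins the random matrix curve is commonly read as a transport time. Lozej extracted this time numerically for stadium billiards and used it to locate the dynamical localization transition. In this paper we bound it rigorously, for every stadium at high wavenumber $k$, after averaging over a vanishing interval of lengths. In units of the Heisenberg time, a classical transport time is of order $1/k$. We prove that the quantum transport time is at least of order $k^{-1/2}$, with an explicit constant. The bound comes from the bouncing-ball orbits, whose contribution we show to be additive almost up to the Heisenberg time. We also prove that subtracting this contribution does not remove the anomalous time scale. In narrow windows where it is absent, the form factor still exceeds the random matrix value by a power of $k$ at times of order $k^{-1/2}$.

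## 1. Introduction

The spectral form factor (SFF) of a chaotic system with time reversal symmetry is expected to follow the Gaussian orthogonal ensemble (GOE) of random matrix theory [1,2]. In a diffusive system the agreement should begin once the classical motion has explored the phase space [3]. This suggests reading the transport time from the spectrum alone [4]. Lozej [5] did so for 22 stadium billiards across the dynamical localization transition found in Ref. [6]. The resulting time $\tau_T$ decreased with the length $\varepsilon$ of the straight segments and was close to linearly related to the level repulsion exponent. It did not scale like the classical transport time. Its dependence on energy was not studied.

The stadium also has a neutral family of bouncing-ball orbits. Its effect on long-range statistics was observed by Gräf et al. [7], and its term in the trace formula was derived semiclassically by Sieber, Smilansky, Creagh and Littlejohn [8]. Dahlqvist [9] studied the effect of neutral orbits on the SFF. Tanner [10] showed that nearby orbits stop acting as isolated ones at lengths of order $\varepsilon\sqrt k$, and quantized them semiclassically. These expansions do not control the remaining orbits at long times. Rigorous work has mainly concerned eigenfunctions [11–14]. We know of no earlier rigorous lower bound on the stadium SFF at physical times that grow as a power of $k$.

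In the present paper we prove such bounds for the exact Dirichlet spectrum, with no periodic orbit expansion. Theorem 1 shows that the rest of the spectrum cannot cancel the bouncing-ball term. Its corollary bounds the transport time of Ref. [5] for every fixed $\varepsilon>0$. Theorem 2 gives a second deviation from the GOE, which survives the usual subtraction. We borrow three ideas: variation of the length from Hassell [12], quantization by scattering from Refs. [15,16], and multiplier estimates of the kind used in Refs. [17,18].

## 2. Definitions and methods

### 2.1. Quantum billiards

Put $a=\varepsilon/2$. The quarter stadium $B_a$ consists of the rectangle $(-a,0]\times(0,1)$ and the quarter disc $\{x,y>0,\ x^2+y^2<1\}$. It has area $\mathcal A=a+\pi/4$ and perimeter $\mathcal L$. The rectangle fills the fraction
$$f=a/\mathcal A=2\varepsilon/(\pi+2\varepsilon).$$
Let $N_a(E)$ count the Dirichlet eigenvalues of $-\Delta$ below $E$. We unfold with Weyl's function $e_a(E)=(\mathcal AE-\mathcal L\sqrt E)/4\pi$. The energies $m^2\pi^2$ are called thresholds.

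Fix $a_0>0$. Brackets $\langle\cdot\rangle$ denote an average over $|a-a_0|<\eta=k^{-1/3}$, with a smooth compactly supported density of fixed shape. In results of this average, $a$, $\mathcal A$ and $f$ are evaluated at $a_0$. Constants $c,C>0$ do not depend on $k$. *Negligible* means $O(k^{-j})$ for every $j$.

Call $\omega(a)$ *slow* if $\omega^{(j)}=O(k^C\eta^{-j})$ for all $j$, with one exponent $C$. Suppose $G(a)=O(k^C)$ on the real line and has no Fourier frequencies in $(-c\sqrt k,c\sqrt k)$. Then
$$\langle\omega G\rangle\ \text{is negligible for slow }\omega. \tag{1}$$
Indeed, $G$ is the $j$-th derivative of a function of size $O(k^{C-j/2})$, so each integration by parts gains $\eta\sqrt k=k^{1/6}$.

### 2.2. Spectral form factor

Fix a real, smooth, nonzero function $\chi$ with compact support in $(-1,1)$. The spectral window is $\chi_W(E)=\chi((E-k^2)/W)$, with $W\le k^2$. It holds effectively $L=\int\chi_W^2\,de_a$ levels. The connected SFF, with time in units of the Heisenberg time, is
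$$K(t)=\frac{|Z(t)|^2}{L},\qquad Z(t)=\int\chi_W(E)\,e^{2\pi it e_a(E)}\,d(N_a-e_a). \tag{2}$$
We smooth with a Gaussian,
$$K_\sigma(\tau)=\int_0^\infty\langle K(t)\rangle\,\frac{e^{-(t-\tau)^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma}\,dt .$$
For a fixed tolerance $g_0>0$, the quantum transport time is
$$\tau_T=\inf\{\tau>0:\ |\log_{10}(K_\sigma(\tau)/K_{\rm GOE}(\tau))|<g_0\}. \tag{3}$$
This is the prescription of Ref. [5], with a smooth window and the length average added. Of the GOE curve we need only $K_{\rm GOE}(\tau)\le2\tau$.

### 2.3. An exact formula for the staircase

Fix $p=m\pi$ and consider $|E-p^2|\le c_2p$, with $c_2<2\pi$. For $x\le0$ define the channel amplitudes and wavenumbers
$$u_n(x)=\sqrt2\int_0^1u(x,y)\sin(n\pi y)\,dy,\qquad q_n=\sqrt{E-n^2\pi^2}.$$
For real $E$ we take $q_n$ positive or positive imaginary.

First let the channels $n>m$ run to $x=-\infty$, keeping the wall at $x=-a$ for the others. This enlarges the form domain and lowers the levels. By Neumann bracketing there are $O(p^2)$ levels up to our energy range. Their eigenfunctions decay like $e^{-c\sqrt p|x|}$ in the lengthened channels. Cutting off these tails and using min–max shows that no level moves by more than $e^{-c\sqrt p}$. The change in $N_a$ is thus negligible in $L^1(dE)$, and we use the modified staircase from now on.

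Cut the billiard along $\Sigma=\{x=-b\}$, where $0<b<a$, and put $\ell=a-b$. Let $V$ consist of the functions in $H^1(B_b)$ that vanish on the boundary outside $\Sigma$. Without an argument, $u_n$ means $u_n(-b)$. Define the form
$$A(u)=\int_{B_b}(|\nabla u|^2-E|u|^2)-i\sum_{n>m}q_n|u_n|^2 .$$
Solving the channel equations to the left of $\Sigma$ gives, for real $E$ and almost every $a$,
$$N_a(E)=\sum_{q_n>0}\lfloor q_n\ell/\pi\rfloor+\operatorname{ind}\Big(A+\sum_{n\le m}q_n\cot(q_n\ell)|u_n|^2\Big), \tag{4}$$
where ind is the number of negative directions.

We may treat $A$ as a finite matrix. Let $V_0\subset V$ be defined by $u_n=0$ for $n\le m$ and by orthogonality to the eigenfunctions of $\int|\nabla u|^2$ on $V$ with eigenvalue below $4p^2$. We may add $O(p^2)$ further linear conditions. On $V_0$ we have $\operatorname{Re}A\ge\frac12\|\nabla u\|^2$. Eliminating $V_0$ by a Schur complement preserves the index. It leaves a matrix $A(E)$ of size $O(p^2)$, analytic in $E$ and Hermitian for real $E$.

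For an invertible matrix $T$ with $\operatorname{Im}T\le0$ and eigenvalues $\lambda_j$, put
$$\nu(T)=-\frac1\pi\sum_j\arg\lambda_j,\qquad \arg\lambda_j\in[-\pi,0].$$
This is continuous and equals the index when $T$ is Hermitian. For Hermitian $H$,
$$|\nu(T)-\operatorname{ind}H|\le\operatorname{rank}(T-H). \tag{5}$$
To see this, shift both matrices by $s-is^2$ and let $s\downarrow0$. On the segment joining them, the determinant is a nonvanishing polynomial of degree at most the rank. Each root changes its argument by less than $\pi$.

**Lemma 1.** *Let $J$ be a set of channels with $q_n>0$, and $Ru=(\sqrt{q_n}\,u_n)_{n\in J}$. Let $A'$ be independent of $\ell$, with $\operatorname{Im}A'\le0$ and $M=A'-iR^*R$ invertible. Put $S=1+2iRM^{-1}R^*$ and $z=\operatorname{diag}(e^{2iq_n\ell})$. For almost every $\ell$,*
$$\sum_J\lfloor q_n\ell/\pi\rfloor+\nu\Big(A'+\sum_Jq_n\cot(q_n\ell)|u_n|^2\Big)=\nu(M)+\sum_J\Big(\frac{q_n\ell}\pi-\frac12\Big)+G, \tag{6}$$
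*where $G=-\pi^{-1}\operatorname{Im}\operatorname{Tr}\log(1-zS)$. We have $|G|\le|J|/2$, and the frequencies of $G$ in $\ell$ have the form $\pm2(q_{n_1}+\dots+q_{n_j})$ with $j\ge1$.*

*Proof.* For $u=M^{-1}R^*v$,
$$\|Sv\|^2=\|v\|^2+4\|Ru\|^2+4\operatorname{Im}(Mu,u)\le\|v\|^2 .$$
So $S$ is a contraction, which bounds $G$. Set $T(z)=M-2iR^*z(1-z)^{-1}R$. Since $\cot(q_n\ell)=-i(1+z_n)/(1-z_n)$, this is the matrix on the left of (6). For $|z_n|<1$ it has $\operatorname{Im}T\le0$ and
$$\det T(z)=\det M\,\frac{\det(1-zS)}{\det(1-z)}\ne0 .$$
The function $\det(1-zS)$ is entire in $\ell$ and tends to 1 as $\operatorname{Im}\ell\to\infty$, so its real zeros are isolated. Follow the argument of $\det T(sz)$ from $s=0$ to $s=1$ and use
$$\lfloor\theta/\pi\rfloor=\theta/\pi-\tfrac12-\pi^{-1}\operatorname{Im}\log(1-e^{2i\theta}).$$
This gives (6). The frequencies follow by expanding $\log(1-szS)$ and letting $s\uparrow1$ by bounded convergence. ∎

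## 3. Results

### 3.1. Transport times

Write $\chi_m=\chi_W(m^2\pi^2)$. In this subsection we assume $\sum_m\chi_m^2\ge c(1+W/k)$. This holds whenever $W/k\to\infty$, and for narrow windows centred on a threshold if $\chi(0)\ne0$. The number of levels per threshold is
$$D=L\Big/\sum_m\chi_m^2\asymp\min(W,k).$$
If $W/k\to\infty$, then $D\sim\mathcal A\bar k/2$, where $1/\bar k$ is the mean of $E^{-1/2}$ with weight $\chi_W^2$. Define
$$Z_{\rm bb}(t)=\frac{a\,e^{i\pi/4}}{\sqrt{2\pi\mathcal At}}\sum_m\chi_m e^{2\pi it e_a(m^2\pi^2)},\qquad K_{\rm bb}(t)=\frac{a^2}{2\pi\mathcal ADt}. \tag{7}$$
These are the expressions that the bouncing-ball term of Ref. [8] would give on its own. For wide windows, $K_{\rm bb}\sim f^2/(\pi\bar kt)$. Let $K_{\rm red}=|Z-Z_{\rm bb}|^2/L\ge0$ be the SFF with this term removed.

**Theorem 1.** *Fix $0<\delta<1/3$ and a smooth probability density $\varphi_0$ supported in $[0,1]$. Put $\varphi(t)=\sigma^{-1}\varphi_0((t-\tau)/\sigma)$, where*
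$$\sigma\le\tau,\qquad W\sigma\ge k^\delta,\qquad\Big(1+\frac1{k\sigma^2}\Big)\tau^{3/2}\le k^{-\delta}\sigma. \tag{8}$$
*Then, uniformly as $k\to\infty$,*
$$\int\langle K\rangle\varphi\,dt=(1+o(1))\int K_{\rm bb}\,\varphi\,dt+\int\langle K_{\rm red}\rangle\varphi\,dt. \tag{9}$$

For wide windows and $\sigma\asymp\tau$, this covers $\tau=k^{-s}$ for every $0<s<2/3$.

**Corollary.** *Let $D\ge k^\delta$, and use the Gaussian width $\sigma=D^{-\gamma}$ with $1/2<\gamma<7/12$. Then*
$$\tau_T\ge(1-o(1))\,\tau_*,\qquad\tau_*=\frac{a}{\sqrt{4\pi\,10^{g_0}\mathcal AD}}.$$
*In particular, for $W/k\to\infty$,*
$$\boxed{\ \tau_T\ \ge\ (1-o(1))\,\frac{2\varepsilon}{\pi+2\varepsilon}\,\frac1{\sqrt{2\pi\,10^{g_0}\,\bar k}}\ } \tag{10}$$

The smoothing width is much smaller than $\tau_*$, so the bound is not an effect of smoothing. For a window of $L\ll k$ levels centred on a threshold, the corollary gives $\tau_T\ge cL^{-1/2}$.

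The main difficulty is that the cap could scatter resonantly and cancel the threshold singularity of the rectangle. The next statement excludes this.

**Proposition.** *Let $p=m\pi\asymp k$ and $p^{1/2+\delta'}\le\Gamma\le p^{2/3-\delta'}$, with $\delta'>0$ fixed. For real $|E-p^2|\le c\Gamma$ and almost every $a$ near $a_0$,*
$$N_a(E)=\frac a\pi\sqrt{(E-p^2)_+}+\operatorname{Re}\Xi_a(E)+G(a,E)+O(\Gamma^2/p). \tag{11}$$
*Here $\Xi_a$ is analytic and $O(p^C)$ in the complex disc $|E-p^2|\le c\Gamma$. The function $G$ is $O(p)$ for all real $a$ and has no frequencies in $(-\sqrt p,\sqrt p)$.*

*Proof.* Lemma 2 in Appendix A provides a length $X\asymp\Gamma/p$ and a projection $\Pi$ of rank $O(\Gamma^2/p)$. Take $b=3X$ and add $\Pi u=0$ to the conditions on $V_0$. Apply Lemma 1 with $J=\{n<m\}$ and
$$A'=A-i\Gamma\Pi-iX^{-1}|u_m|^2 .$$
By (5), replacing the index in (4) by the $\nu$ on the left of (6) costs $O(\Gamma^2/p)$. The integer part for channel $m$ is the first term of (11), up to $O(1+b\sqrt\Gamma)=O(1)$.

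The inverse of a Schur complement is a block of the full inverse. Lemma 2 therefore gives $M^{-1}=O(p^C)$ throughout the disc. Hence $\log\det M(E)$ is analytic there, with derivative $O(p^C)$. Put
$$\Xi_a(E)=\nu(M(p^2))+\frac i\pi\log\frac{\det M(E)}{\det M(p^2)}+\sum_{n<m}\Big(\frac{q_n\ell}\pi-\frac12\Big).$$
Then (6) gives (11). The frequency gap follows from $q_n\ge\sqrt p$ for $n<m$. ∎

*Proof of Theorem 1.* Use the inner product $(F_1,F_2)=\langle L^{-1}\int F_1\overline{F_2}\,\varphi\,dt\rangle$. Condition (8) implies $\sigma\ge k^{-2(1-\delta)/3}$ and $\tau/\sigma\le k^{1/3}$. Distinct unfolded thresholds are at least $ck$ apart, so their cross terms are negligible. Thus
$$\|Z_{\rm bb}\|^2\sim\int K_{\rm bb}\varphi\,dt .$$
It suffices to show that $(Z,Z_{\rm bb})\sim\|Z_{\rm bb}\|^2$.

Put $\beta=ae^{i\pi/4}/\sqrt{2\pi\mathcal A}$ and $\psi(s)=\int t^{-1/2}e^{2\pi its}\varphi(t)\,dt$. Then
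$$(Z,Z_{\rm bb})=\sum_m\chi_m\Big\langle\frac{\bar\beta}L\int\Psi_m\,d(N_a-e_a)\Big\rangle,\qquad\Psi_m=\chi_W\,\psi\big(e_a(E)-e_a(p^2)\big), \tag{12}$$
with $p=m\pi$. For all $j,n$,
$$|\psi^{(j)}(s)|\le C_{j,n}\,\tau^{j-1/2}(1+\sigma|s|)^{-n}.$$
Choose $\Gamma=k^{\delta/4}\max(\sqrt k,1/\sigma)$, which the Proposition allows. Since $\sigma\Gamma\ge k^{\delta/4}$, we may cut $\Psi_m$ off smoothly to $|E-p^2|\le c\Gamma/2$ with negligible error. Now insert the four terms of (11).

*The error term.* We have $\int|\Psi_m'|\,dE\le C\tau^{1/2}/\sigma$. After integration by parts the contribution is $O(\Gamma^2\tau^{1/2}/(k\sigma))$. By (8) this is $O(k^{-\delta/2}/\tau)$.

*The term $G$.* The function $\bar\beta L^{-1}\Psi_m'(E)$ is slow in $a$, because $\tau/\sigma\le1/\eta$. Its contribution is negligible by (1).

*The term $\operatorname{Re}\Xi_a-e_a$.* For each $t\in[\tau,2\tau]$, integrate by parts against $e^{2\pi ite_a(E)}$. By Cauchy's estimates each step gains $t\min(\Gamma,W)\ge k^{\delta/4}$. This contribution is negligible too.

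*The square root.* As $t\min(\Gamma,W)\to\infty$, the endpoint $E=p^2$ gives, with the cutoff understood,
$$\frac a{2\pi}\int_0^\infty\chi_W(p^2+s)\,e^{2\pi it[e_a(p^2+s)-e_a(p^2)]}\,\frac{ds}{\sqrt s}=\frac{\beta}{\sqrt t}\,(\chi_m+o(1)).$$

The $m$-th term of (12) is therefore $\chi_m(\chi_m+o(1))\langle|\beta|^2/L\rangle\int\varphi\,dt/t$. There are $O(1+W/k)$ terms, so the errors sum to a relative $o(1)$. ∎

*Proof of the Corollary.* For widths comparable with $\sigma$ and times $O(D^{-1/2})$, the last two conditions in (8) hold with a smaller $\delta$. This is because $D^{\gamma-1}$ and $D^{3\gamma-7/4}$ decay as powers of $k$.

Fix a large $\mu$. For $\tau\le\mu\sigma$, the Gaussian dominates a fixed multiple of a smooth bump on $[\sigma,2\sigma]$. By (9), $K_\sigma(\tau)\ge c/(D\sigma)$. This is much larger than $\sigma$, since $D\sigma^2\to0$.

For $\mu\sigma\le\tau\le\tau_*$, the Gaussian dominates a symmetric bump on $|t-\tau|\le\mu\sigma/3$, whose mass tends to 1 as $\mu\to\infty$. Use (9) and the convexity of $1/t$, letting $k\to\infty$ and then $\mu\to\infty$:
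$$K_\sigma(\tau)\ge(1-o(1))K_{\rm bb}(\tau)=(1-o(1))\,2\tau\,10^{g_0}(\tau_*/\tau)^2 .$$
So the band in (3) is not entered before $(1-o(1))\tau_*$. ∎

The effect also occurs in individual billiards. Take $W=k^2$. Consider the set of $a$ for which, at some $k>j$, the smoothed but unaveraged SFF lies above the band at some $\tau>\tau_*/3$. It is open, because the levels are continuous in $a$. It is dense, by the last inequality at $\tau_*/2$. By Baire's theorem, a generic stadium has this property at arbitrarily large $k$.

### 3.2. Windows between thresholds

The usual remedy is to subtract the bouncing-ball term [7,8,19]. We therefore turn to windows that contain no threshold. There $Z_{\rm bb}=0$ and $K=K_{\rm red}$.

**Theorem 2.** *Fix $0<c_1<c_2<2\pi$ and $\delta>0$. Let $p=m\pi$ be large and $p^{1/2+\delta}\le W\le p^{3/4-\delta}$. For a set of centres $k^2$ of measure at least $cp$ in $I=(p^2+c_1p,\,p^2+c_2p)$, there is a time*
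$$\tau=\frac{2f}{\sqrt{k^2-p^2}}+O(1/W)\asymp k^{-1/2}$$
*at which*
$$\langle K_{\rm red}(\tau)\rangle\ge c\,\frac W{\sqrt k}\,K_{\rm GOE}(\tau). \tag{13}$$

This time is the round trip of the slowest open channel through the rectangle. The excess factor can be almost $k^{1/4}$.

*Proof.* Apply Lemma 1 with $b=a_0/2$, $A'=A$ and $J=\{n\le m\}$. For $\operatorname{Im}E>0$ the form defining $M$ has strictly negative imaginary part. By analyticity, $M$ is then invertible at all but finitely many points of $I$. At these energies $N_a-e_a$ is an affine function of $a$ plus $G$.

An incoming amplitude $v$ on $\Sigma$ produces $u=-2iM^{-1}R^*v$ and the outgoing amplitude $Ru-v=-Sv$. Let $r(E)$ be the reflection amplitude of the cap from channel $m$ to itself, referred to $x=0$. Then $|r|\le1$ and $z_mS_{mm}=-re^{2iq_ma}$. So $G$ contains the harmonic
$$\bar r\,e^{-2iq_ma}/2\pi i .$$
All its other frequencies, and the frequency zero, lie at least $c\sqrt p$ away from $-2q_m$.

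Put $q=q_m(k^2)$ and $\theta_a=\exp(2iqa-2\pi i\tau e_a(k^2))$. Integrate (2) by parts, multiply by $\theta_a$ and average. Across the window, $q_m-q=o(\sqrt p)$. The factor $e^{2\pi i\tau[e_a(E)-e_a(k^2)]}$ is slow, since $\tau W=O(k^{1/4})$. By (1), only the displayed harmonic survives.

Write $\rho=\mathcal A/4\pi$ and $\lambda=2\pi\rho W(\tau-2f/q)$. The surviving phase is $\lambda(E-k^2)/W$, up to an error $O(\eta Wk^{-1/2}+W^2k^{-3/2})=o(1)$. The term with $\chi_W'$ is smaller by $1/(\tau W)\to0$. Hence, for bounded $\lambda$,
$$|\langle\theta_aZ(\tau)\rangle|=\rho\tau W\big(|h(k^2,\lambda)|+o(1)\big),\qquad h=\frac1W\int_I\chi_W\,r\,e^{-i\lambda(E-k^2)/W}dE. \tag{14}$$
Here we discard the centres within $W$ of the ends of $I$.

Let $\hat r$ be the Fourier transform of $r1_I$. Lemma 3 in Appendix B gives a constant $\mu$ with $\int_{|\xi|\le\mu/W}|\hat r|^2d\xi\ge cp$. By Plancherel's theorem,
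$$\int_{|\lambda|\le2\mu}\!\int|h|^2\,d(k^2)\,d\lambda=c\int|\hat r(\xi)|^2\int_{|\lambda|\le2\mu}|\hat\chi(\lambda-W\xi)|^2\,d\lambda\,d\xi\ge c'p .$$
The function $h$ is bounded and vanishes outside a set of centres of measure $O(p)$. So on a set of measure at least $cp$, some $|\lambda|\le2\mu$ has $|h|\ge c$. For these centres, (14) and the Cauchy–Schwarz inequality give $\langle K(\tau)\rangle\ge c\tau^2W$. This implies (13). ∎

Since $\langle\theta_a\rangle$ is negligible, the same bound holds if the ensemble mean $\langle Z\rangle$ is also subtracted from $Z$.

## 4. Discussion

We have proved a lower bound for the transport time that Ref. [5] obtained numerically. One Heisenberg time corresponds to the path length $\mathcal A\bar k$. By (10), the SFF does not join the GOE curve before the path length
$$(1-o(1))\,\varepsilon\sqrt{\bar k/(8\pi\,10^{g_0})}.$$
A classical transport length does not depend on energy. The ratio of the quantum to the classical transport time therefore diverges at least like $\sqrt k$ in every stadium. This happens in the limit where almost all eigenfunctions equidistribute [11], so the excess is not caused by dynamical localization. The bound also increases with $\varepsilon$, opposite to the trend found in the localized regime.

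There is no conflict with the data of Ref. [5]. For $\varepsilon=0.5$, $\bar k\approx2300$ and $g_0=0.02$, formula (10) gives about $0.002$, below the smoothing width $0.01$ used there. The peak of Theorem 2 moves with energy, so a test of it needs narrow windows.

Our results are lower bounds at fixed $\varepsilon$. We expect $k^{-1/2}$ to be the true order for wide windows, but a matching upper bound would require a proof of the GOE ramp. We have not treated the joint limit $\varepsilon\to0$, $k\to\infty$, or the empirical linear law for the level repulsion exponent.

## Appendix A. The cap with a small absorber

Let $\Gamma$ be as in the Proposition. Put $X=\mu\Gamma/p$ and $b=3X$, where $\mu$ is a large constant. Then $pX^2\to\infty$ and $X^2\Gamma\to0$. In this appendix only, we set $q_m=1/X$. For $n\ne m$ and complex $|E-p^2|\le\Gamma$,
$$|q_n|\ge\sqrt p,\qquad|q_n(E)-q_n(p^2)|\le C|E-p^2|/|q_n| .$$

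**Lemma 2.** *There is an orthogonal projection $\Pi$ in $L^2(B_b)$, of rank $O(\Gamma^2/p)$, such that the form*
$$P(u)=\|\nabla u\|^2-E\|u\|^2-i\Gamma\|\Pi u\|^2-i\sum_nq_n|u_n|^2$$
*is invertible on $V$, with inverse $O(p^C)$, for all complex $|E-p^2|\le c\Gamma$.*

*Proof.* We construct $\Pi$ so that $\|\Pi u\|\ge c$ whenever $u\in V$ satisfies
$$\|u\|=1,\qquad-(\Delta+p^2)u=F,\qquad\|F\|\le3\Gamma,\qquad u_n'=-iq_nu_n\ \text{on }\Sigma. \tag{A1}$$
Such a $u$ extends across $\Sigma$ by exponentials. By convexity it lies in $H^2(B_b)$ [20], which justifies the integrations below.

*Step 1: bounds on $\Sigma$.* For $x<0$ we have $-u_n''-(p^2-n^2\pi^2)u_n=F_n$. On an interval of length $1/|q_n|\le X$, this gives
$$|u_n(-b)|^2\le C\big(|q_n|\,\|u_n\|^2+|q_n|^{-3}\|F_n\|^2\big).$$
Hence $\sum_{n\ne m}|u_n|^2/|q_n|\le C$. Now pair (A1) with $u$. Replacing $q_n(E)$ by $q_n(p^2)$ costs $O(\Gamma)$. The imaginary and real parts give
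$$\sum_{n\le m}|q_n||u_n|^2\le C\Gamma,\qquad\|\nabla u\|^2+\sum_{n>m}|q_n||u_n|^2\le Cp^2. \tag{A2}$$
These bounds also give $\sum_{n>m}|u_n|^2\le Cp$, by Cauchy–Schwarz, and $\operatorname{Re}\int_\Sigma u_x\bar u\ge-C\Gamma$.

*Step 2: the mass in $x<-X$ is $o(1)$.* For $n\le m$, variation of constants gives $|u_n(x)|\le C|u_n(-b)|+b^{3/2}\|F_n\|$. Since $|q_n|\ge1/X$, these channels carry mass $O(X^2\Gamma+X^4\Gamma^2)$.

For $n>m$, pair the equation with $\zeta^2u_n$, where $\zeta=1$ on $x<-X$ and falls linearly to $\zeta(0)=0$. The term on $\Sigma$ has the favourable sign, so
$$p\|\zeta u_n\|^2\le X^{-2}\|u_n\|^2+\|F_n\|\|u_n\| .$$
These channels carry mass $O((X^{-2}+\Gamma)/p)$.

*Step 3: three multipliers.* For a real vector field $Y$ and a real function $\kappa$, put $U=2Y\cdot\nabla u+\kappa u$ and $Q=|\nabla u|^2-p^2|u|^2$. With outward normal $\mathbf n$, integration by parts gives
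$$\operatorname{Re}\int F\bar U=\operatorname{Re}\int\big[2\,\partial_iY_j\,\partial_iu\,\partial_j\bar u+(\kappa-\operatorname{div}Y)Q+\bar u\nabla\kappa\cdot\nabla u\big]-\oint\big[\operatorname{Re}(\bar U\partial_{\mathbf n}u)-(Y\cdot\mathbf n)Q\big]. \tag{A3}$$
On the Dirichlet boundary the last bracket equals $(Y\cdot\mathbf n)|\partial_{\mathbf n}u|^2$. The constants $C$ in this step do not depend on $\mu$.

First take $Y=(1,0)$ and $\kappa=0$. Then
$$\int_{\rm arc}x|\partial_{\mathbf n}u|^2=\sum_n(|q_n|^2+p^2-n^2\pi^2)|u_n|^2+O(p\Gamma)\le Cp\Gamma. \tag{A4}$$
We used Step 1 and the fact that the coefficient is at most $Cp|q_n|$ for $n\le m$ and at most $\Gamma$ for $n>m$.

Next take $Y=(w(x),0)$ and $\kappa=w'$, where $w(-b)=0$ and $w'=1+X^{-1}e^{-(x+b)/X}$. Then $0\le w\le3$ and $|w''|\le w'/X$. By (A4) and Step 1,
$$2\int w'|u_x|^2\le Cp\Gamma+\int|w''||u||u_x|\le Cp\Gamma+\int w'|u_x|^2+X^{-3}.$$
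Since $X^{-3}\le p\Gamma$,
$$\|u_x\|^2\le Cp\Gamma,\qquad\int_{x<3X}|u_x|^2\le CXp\Gamma=Cp^2X^2/\mu. \tag{A5}$$

Finally take $Y=(0,H)$ and $\kappa=-H_y$, with $H=\alpha(x)[y-\beta(x)\vartheta(y)]$. Here $\alpha$, $\beta$ and $\vartheta$ are smooth monotone steps:

- $\alpha$ rises from 0 to 1 on $[-2X,-X]$;
- $\beta$ falls from 1 to 0 on $[X,2X]$;
- $\vartheta$ rises from 0 to 1 on $[1/4,1/2]$.

The interior integrand in (A3) becomes
$$2H_y(p^2|u|^2-|u_x|^2)+2H_x\operatorname{Re}(u_x\bar u_y)-\operatorname{Re}(\bar u\nabla H_y\cdot\nabla u).$$
There is no term on $\Sigma$. We have $Y\cdot\mathbf n\le0$ on the flat walls and $Y\cdot\mathbf n\le x/X$ on the arc. So (A4) and (A5) give
$$\int H_y|u|^2\le C/\sqrt\mu+o(1).$$
Now $H_y=\alpha-\alpha\beta\vartheta'$, and $\int\alpha|u|^2=1-o(1)$ by Step 2. Fix $\mu$ large. Then $u$ has mass at least $c$ in the box $\{|x|<2X,\ 1/4<y<1/2\}$.

*Step 4: counting dimensions.* Let $\omega$ be a smooth cutoff, of fixed shape in $(x/X,y)$, with $0\le\omega\le1$. Take it equal to 1 on that box and supported in $\{|x|<3X,\ 1/8<y<3/4\}$. By (A1), (A2) and (A5),
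$$\|\omega u\|\ge c,\qquad\|\partial_x(\omega u)\|\le CpX,\qquad\|(\Delta+p^2)(\omega u)\|\le Cp .$$
Expand $\omega u$ in the Dirichlet modes $\phi_{ln}$ of $(-3X,3X)\times(0,1)$. By Chebyshev's inequality, half its squared norm lies on modes with
$$l\le C'pX^2,\qquad|(\pi l/6X)^2+n^2\pi^2-p^2|\le C'p .$$
Here $\pi l/6X=o(p)$, so each $l$ allows only $O(1)$ values of $n$. Let $\Pi$ project onto the span of the corresponding functions $\omega\phi_{ln}$. It does not depend on $u$ or $E$, and its rank is $O(pX^2)=O(\Gamma^2/p)$. Bessel's inequality for $\omega\Pi u$ gives $\|\Pi u\|^2\ge\frac12\|\omega u\|^2\ge c$.

*Step 5: invertibility.* Suppose $Pu=F_0\in L^2$, with $\|u\|=1$ and $\|F_0\|\le\Gamma$. Then (A1) holds. The imaginary part of the form and Step 1 give
$$c\Gamma\le\Gamma\|\Pi u\|^2\le\|F_0\|+C|E-p^2| .$$
On a disc of radius $c'\Gamma$, it follows that $\|u\|\le C\|F_0\|/\Gamma$ for every solution. The trace bound $\|u\|_\Sigma^2\le2\|u\|\|u_x\|$ shows that $P+Cp^2$ is coercive. Thus $P$ is Fredholm of index zero, and it is invertible. The resolvent identity turns the $L^2$ bound into a polynomial bound on $V$. ∎

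## Appendix B. The reflection amplitude

**Lemma 3.** *In the setting of Theorem 2, there are constants $\mu,c>0$ with $\int_{|\xi|\le\mu/W}|\hat r|^2d\xi\ge cp$.*

*Proof.* Write $q=q_m$ and $u_0=\sqrt2\,e^{iqx}\sin py$. For $\operatorname{Im}E>0$, let $v\in H^1(B_\infty)$ solve $(\Delta+E)v=0$, with $v=-u_0$ on the arc and $v=0$ on the flat walls. Put $u=u_0+v$. Then $r=v_m(0)$ is analytic in $E$, and its boundary values on $I$ are the amplitude of Section 3.2.

*An upper bound.* The imaginary part of Green's identity, on the cap together with the channels $n\ne m$, gives $\operatorname{Im}(u_m'\bar u_m)\ge0$ at $x=0$. This reads
$$\operatorname{Re}q\,(1-|r|^2)+2\operatorname{Im}q\operatorname{Im}r\ge0 .$$
In the quadrant $\operatorname{Re}E>p^2$, $\operatorname{Im}E>0$, we have $0<\operatorname{Im}q<\operatorname{Re}q$. Hence $|r|\le1+\sqrt2$ there.

*A lower bound at one point.* Take $q=\zeta\sqrt p$, with $\arg\zeta=\pi/8$ and $|\zeta|$ large but fixed. Green's identity for $u$ and $u_0$ on the cap gives
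$$2iqr=-\int_{\rm arc}u_0\,\partial_{\mathbf n}u. \tag{B1}$$
Put $\Phi=\|v\|_\partial\|\partial_{\mathbf n}v\|_\partial$, with $L^2$ norms on the boundary. Green's identity for $v$ gives $\operatorname{Im}E\,\|v\|^2\le\Phi$. Since $\operatorname{Im}E\ge p$, it also gives $\|\nabla v\|^2+p^2\|v\|^2\le Cp\Phi$.

Apply (A3) to $v$, with $F=(E-p^2)v$, $Y=(x_+,y)$ and $\kappa=0$. This field equals $\mathbf n$ on the arc and the top wall, and is tangent to the bottom wall. With $s$ the arc length, we get $\|\partial_{\mathbf n}v\|_\partial^2\le\|\partial_sv\|_\partial^2+Cp\Phi$. Therefore
$$\|\partial_{\mathbf n}v\|_\partial\le C\big(p\|u_0\|_{\rm arc}+\|\partial_su_0\|_{\rm arc}\big),$$
where $C$ is independent of $\zeta$ for large $p$.

On the arc, $u_0$ decays on the scale $x\asymp p^{-1/2}$, where $y=1-x^2/2+O(x^4)$. Hence $\|u_0\|_{\rm arc}^2\le Cp^{-1/2}|\zeta|^{-5}$, and the term with $\partial_su_0$ is of lower order in $p$. So $v$ contributes $O(|\zeta|^{-6})$ to $r$ in (B1). The contribution of $u_0$ follows by substituting $x=t/\sqrt p$. Together,
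$$|r|=\frac1{2|\zeta|}\Big|\int_0^\infty\sin(t^2)\,e^{2i\zeta t}dt\Big|+O(|\zeta|^{-6})+o(1)=\frac1{8|\zeta|^4}+O(|\zeta|^{-6})+o(1).$$
Fix $\zeta$ so that $|r(p^2+p\zeta^2)|\ge c$ for all large $p$.

*Return to the real axis.* The function $\log|r(E+iW)|$ is subharmonic and bounded above in the quadrant. It is bounded below at $E=p^2+p\zeta^2-iW$. Seen from that point, harmonic measure has density comparable with $1/p$ on the middle third $I'$ of $I$. Thus $\int_{I'}\log|r(E+iW)|\,dE\ge-Cp$, and Jensen's inequality gives
$$\int_{I'}|r(E+iW)|^2\,dE\ge cp .$$
For $E\in I'$, the value $r(E+iW)$ differs by $O(W/p)$ from the half-plane Poisson integral of $r1_I$, because $r$ is bounded in the quadrant. Plancherel's theorem now gives $\int|\hat r|^2e^{-2W|\xi|}d\xi\ge cp$. Since $\int|\hat r|^2\le Cp$, the range $|\xi|>\mu/W$ contributes at most $Cpe^{-2\mu}$. Choose $\mu$ large. ∎
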